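\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\et}{\textit{\'et}}
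\newcommand{\sh}{\mathrm{sh}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Purity for the adic tame site in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend H\"ubner's purity theorem for the tame site from characteristic~$p$ to mixed characteristic, and from constant coefficients to Tate twists and algebraic $K$-theory. Resolution of singularities is not used. For constant coefficients and for $K$-theory with finite coefficients, purity holds on all regular schemes. For Tate twists of any weight, tame cohomology is computed by the truncated $p$-adic nearby cycles of a regular compactification with normal crossing boundary. This holds integrally if the compactification is smooth, semistable or of dimension less than~$p$, and up to bounded torsion in general.
\end{abstract}

\maketitle
\tableofcontents

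\section{Introduction}

Gabber's purity theorem describes how the \'etale cohomology of a regular scheme changes when a regular closed subscheme is removed. It requires the order of the coefficients to be invertible. Without this hypothesis, removing one point from a projective line can create infinitely many Artin-Schreier classes. The tame site $\Spa(X,S)_t$ of a scheme~$X$ over a base~$S$, constructed by H\"ubner in \cite{Hu1}, discards these classes. Her purity theorem (\cite{Hu1}, Corollary~14.5) says that
\[
 H^i(\Spa(X,S)_t,\Z/p\Z)\cong H^i(\bar X_{\et},\Z/p\Z)
\]
for a regular compactification $\bar X$ of~$X$, provided that $S$ has characteristic~$p$ and resolution of singularities holds over~$S$.

Still in characteristic~$p$ and assuming resolution, H\"ubner and Schmidt \cite{HS} treated locally constant sheaves, Koubaa \cite{Ko} proved purity for the logarithmic de Rham-Witt sheaves, and Merici, R\"ulling and Saito \cite{MRS} compared tame de Rham-Witt cohomology with log crystalline cohomology. Curves are treated unconditionally in \cite{Hu2}. In mixed characteristic, L\"uders \cite{Lu} defined tame versions of Sato's $p$-adic Tate twists \cite{Sa} and proved semi-purity for them, that is, purity after truncation. The degrees above the truncation are those in which tame and \'etale cohomology differ, and they are the subject of this article.

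Let $S$ be of characteristic~$p$, or the spectrum of a ring that is henselian along~$p$, such as $\Z_p$. Let $\bar X$ be regular and proper over~$S$, and let $j\colon X\to\bar X$ be the complement of a strict normal crossing divisor~$D$. We write $\Z/p^n(r)$ for the syntomic complexes and $\Z/p^n(r)_t$ for their tame versions. We show (Corollary~\ref{purity}) that the natural map
\begin{equation}\label{main}
 H^i\big(\bar X_{\et},\tau^{\le r}Rj_*\Z/p^n(r)\big)\longrightarrow H^i\big(\Spa(X,S)_t,\Z/p^n(r)_t\big)
\end{equation}
is an isomorphism for all $i$ and $n$ in each of the following cases:
\begin{enumerate}
\item[(a)] $r=0$;
\item[(b)] $(\bar X,D)$ is smooth or semistable over a discrete valuation ring of mixed characteristic with perfect residue field, or $\bar X$ has characteristic~$p$;
\item[(c)] $\dim\bar X<p$.
\end{enumerate}
For arbitrary $(\bar X,D)$ and~$r$, the kernel and cokernel of \eqref{main} are killed by an integer that depends only on $p$ and $\dim \bar X$.

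Case (a) is H\"ubner's theorem, now also in mixed characteristic and without resolution. In case (b), suppose that $X$ is a variety over a $p$-adic field. Then the left hand side of \eqref{main} is the cohomology of the truncated nearby cycles $\tau^{\le r}Rj_*\mu_{p^n}^{\otimes r}$. It is therefore independent of the semistable model and functorial in~$X$, integrally and in all weights.

The underlying local results need no compactification. They give Gysin isomorphisms in all degrees for the tame Tate twists on smooth schemes over a discrete valuation ring as in~(b). For \emph{every} closed immersion $Z\subseteq X$ of finite dimensional regular schemes, separated over~$S$, they give a fiber sequence of tame $K$-theory spectra
\[
 R\Gamma_t(Z/S,K/p^n)\longrightarrow R\Gamma_t(X/S,K/p^n)\longrightarrow R\Gamma_t\big((X\setminus Z)/S,K/p^n\big)
\]
(Corollary~\ref{gysin}). Homotopy invariance follows (Corollary~\ref{homotopy}).

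We expect \eqref{main} to be an isomorphism without exception, but we do not prove this. What remains open is the bounded torsion in weights $r\ge1$ coming from points of mixed characteristic and codimension at least~$p$ at which $(\bar X,D)$ is neither smooth nor semistable.

The proof has three steps. In Section~\ref{line} we compute the tame cohomology of the projective line, which is possible because its cohomological dimension is one. Section~\ref{complement} contains the main argument. A tame class on the complement of a divisor is defined on some modification, which is singular in general. We embed this modification in an iterated $\PP^1$-bundle and push the class forward. The ambient space is regular and the divisor has normal crossings on it, so the localization theorem of $K$-theory or of motivic cohomology applies there. This step is related to the use of correspondences by Chatzistamatiou and R\"ulling \cite{CR}. Finally, Section~\ref{weights} extracts the individual weights from $K$-theory, following Thomason's approach to $\ell$-adic purity \cite{Th}, and Section~\ref{semistable} passes from smooth to semistable schemes.

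\section{Background on the tame site}

We fix a prime $p$ and an integer $n\ge1$. Regular schemes are noetherian and Huber pairs are discrete. We write $R\Gamma_t(Y/S,-)$ and $H^i_t(Y/S,-)$ for the cohomology of $\Spa(Y,S)_t$, and we often write rings in place of their spectra.

We use the following facts from \cite{Hu1}. The space $\Spa(Y,S)$ does not change if $S$ is replaced by a proper $S$-scheme through which $Y\to S$ factors (Lemma~2.2). Tame cohomology commutes with cofiltered limits of qcqs spaces (Corollary~5.4). On a henselian Huber pair it is the cohomology of the tame Galois group of the residue field (Lemma~8.1). For a torsion sheaf on $Y_{\et}$, the \'etale cohomology groups of $Y$ and of $\Spa(Y,S)$ agree (Lemma~8.3).

\begin{definition}
A point of $\Spa(Y,S)$ is \emph{special} if its valuation ring has residue characteristic~$p$. A \emph{$p$-pair} is a tamely henselian Huber pair $(A,A^+)$ such that $A$ is noetherian and $A^+$ has residue characteristic~$p$. A scheme $S$ is \emph{$p$-henselian} if it is qcqs of characteristic~$p$, or if $S=\Spec R$ with $(R,pR)$ henselian.
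\end{definition}

For a $p$-pair, $A$ is henselian, $A^+$ is strictly henselian, and the maximal ideal $\m$ of $A$ is contained in $A^+$. Every nonzero quotient of $A$, together with the image of $A^+$, is again a $p$-pair. The global section functor of $\Spa(A,A^+)_t$ is the stalk at the closed point.

If $Y$ is noetherian, the tame henselization of $\Spa(Y,S)$ at a special tame point $\xi$ is a $p$-pair $(A,A^+)$ with $A$ ind-\'etale over a local ring of~$Y$. For $f\colon Y'\to Y$ of finite type, the compatibility with limits gives
\begin{equation}\label{stalk}
 (Rf_*\cF)_\xi=R\Gamma_t(Y'_A/A^+,\cF).
\end{equation}

\subsection{Models}
We first compare the tame site with the \'etale sites of all compactifications. Variants of this comparison are in \cite{Hu3} and \cite{MRS}.

Let $(R,I)$ be a henselian pair with $p\in I$, and let $Y$ be a quasi-compact separated $R$-scheme. A \emph{model} of $Y$ is a proper $R$-scheme $\bar Y$ with a schematically dominant $R$-morphism $Y\to\bar Y$. It comes with a center map $c\colon\Spa(Y,R)_t\to\bar Y_{\et}$. By \cite{Te}, Theorem~1.1.3 and Proposition~2.2.1, the models form a cofiltered system in which those with $Y\to\bar Y$ affine are cofinal. Moreover, at every point of $\lim\bar Y$ the stalks of the direct image of $\cO_Y$ and of the structure sheaf form a local Huber pair, whose first member is a local ring of~$Y$.

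Let $\fY$ be the limit of the \'etale topoi of the schemes $\bar Y\otimes_RR/I$. It is coherent and thus has enough points. A point is a compatible family of geometric points $\bar y$. It defines a pair $(B,B^+)$ by
\[
 B^+=\colim_{\bar Y}\cO^{\sh}_{\bar Y,\bar y},\qquad \Spec B=\lim_{\bar Y}\,Y\times_{\bar Y}\Spec\cO^{\sh}_{\bar Y,\bar y}.
\]
This is the strong henselization of $\Spa(Y,R)$ at a special point~$\xi$ (\cite{Hu1}, \S6.3). The tame henselization $B^t$ is Galois over $B$, and its profinite Galois group $G_\xi$ has order prime to~$p$.

\begin{lemma}\label{RZ}
For every $p$-primary torsion sheaf $\cF$ on $\Spa(Y,R)_t$ there is a sheaf $\cF'$ on $\fY$ with stalks $\cF_\xi^{G_\xi}$ such that $R\Gamma_t(Y/R,\cF)=R\Gamma(\fY,\cF')$.
\end{lemma}

\begin{proof}
By proper base change over a henselian pair (\cite{St}, Tag 0A0C), we have $R\Gamma_t(Y/R,\cF)=R\Gamma((\bar Y\otimes R/I)_{\et},Rc_*\cF)$ for every model. Let $\cF'$ be the colimit of the pullbacks of the complexes $Rc_*\cF$ to $\fY$. It has the required cohomology by \cite{SGA4}, Exp.~VI, \S8.7. Its stalks are $R\Gamma_t(B/B^+,\cF)=R\Gamma(G_\xi,\cF_\xi)$, and these are concentrated in degree zero.
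\end{proof}

\begin{corollary}\label{conservative}
Let $S$ be $p$-henselian and $Y\to S$ quasi-compact and separated. A $p$-primary torsion sheaf on $\Spa(Y,S)_t$ whose stalks at the special points vanish has no cohomology.
\end{corollary}

\begin{proof}
In characteristic $p$ all points are special. Otherwise apply Lemma~\ref{RZ} with $I=pR$.
\end{proof}

\begin{lemma}\label{cd}
Let $(A,A^+)$ be a $p$-pair, $k=A/\m$, and let $Y$ be separated and of finite type over $A$ with fibers of dimension at most~$e$. The $p$-cohomological dimensions of $\Spa(Y,A^+)_t$ and of $\bar Y_{\et}$, for every model $\bar Y$ over $A^+$, are at most
\begin{enumerate}
\item[(i)] $\dim A+e$ in general,
\item[(ii)] $\dim A-1$ if $Y$ is open in $\Spec A\setminus\{\m\}$,
\item[(iii)] $\dim Y_k$ if $Y$ is proper over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residue field $\kappa$ of $A^+$ is separably closed of characteristic~$p$. Hence $\bar Y_\kappa$ has $p$-cohomological dimension at most $\dim\bar Y_\kappa$ (\cite{SGA4}, Exp.~X, Corollaire~5.2). By proper base change and Lemma~\ref{RZ}, it suffices to bound $\trdeg(k(z)|\kappa)$ for $z\in\bar Y_\kappa$.

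The point $z$ is the center of a valuation ring $W$ of $k(y)$ for some $y\in Y$. Let $W'$ be the localization of $W$ at $A^+\setminus\m$. It is an $A$-algebra. It dominates $A$, because $m/a\in\m$ lies in the maximal ideal of $W$ for all $m\in\m$ and $a\in A^+\setminus\m$. Denote its residue field by $k'$. The image of $W$ in $k'$ is a valuation ring extending $A^+/\m$, so $\trdeg(k(z)|\kappa)\le\trdeg(k'|k)$. Abhyankar's inequality for $W'$ bounds the latter by $\dim A+e$, and by $\dim A+e-1$ if $y$ does not lie over~$\m$. This proves (i) and (ii).

In case (iii), $W'$ has a center $y'\in Y_k$, and $z$ is the center of the induced valuation of $k(y')$. Thus $\trdeg(k(z)|\kappa)\le\trdeg(k(y')|k)\le\dim Y_k$.
\end{proof}

\subsection{Coefficients in spectra}
We write $\tau_{\le m}$ for Postnikov truncation and $\tau^{\le r}$ for cohomological truncation. By a \emph{theory} on $Y$ we mean a presheaf of spectra $E$ on the qcqs \'etale $Y$-schemes whose homotopy groups are $p$-primary torsion. We extend it to limits of \'etale $Y$-schemes by filtered colimits. Let $E_t$ be the tame sheaf associated with $\Spa(C,C^+)\mapsto E(C)$. Its stalk at a point with tame henselization $(A,A^+)$ is $E(A)$. We set
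\[
 R\Gamma_t(Y/S,E)=\lim_m R\Gamma_t(Y/S,\tau_{\le m}E_t).
\]
This is an exact functor of $E$, and it receives a natural map from $E(Y)$. For $f\colon Y'\to Y$ and a theory $E$ on $Y'$, we denote by $f_*E$ the theory $V\mapsto E(V\times_YY')$.

\begin{lemma}\label{basechange}
Let $S$ be $p$-henselian, and let $Y$ be noetherian, finite dimensional and separated over~$S$. Let $f\colon Y'\to Y$ be separated and of finite type, and let $E$ be a theory on $Y'$. Assume that $E(Y'_A)\to R\Gamma_t(Y'_A/A^+,E)$ is an equivalence for the tame henselization $(A,A^+)$ at every special point of $\Spa(Y,S)$. Then
\[
 R\Gamma_t(Y/S,f_*E)\longrightarrow R\Gamma_t(Y'/S,E)
\]
is an equivalence. The assumption holds if $f$ is a closed immersion and $E(\varnothing)=0$.
\end{lemma}

\begin{proof}
Let $C_m$ be the cofiber of $\tau_{\le m}(f_*E)_t\to Rf_*\tau_{\le m}E_t$. By \eqref{stalk}, the assumption and Lemma~\ref{cd}~(i), there is an $N$ such that the special stalks of $C_m$ have no homotopy below degree $m-N$, for all~$m$. Corollary~\ref{conservative} gives $R\Gamma_t(Y/S,\tau_{\le l}C_m)=0$ for $m>l+N$. Each $C_m$ is truncated, so
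\[
 \lim_mR\Gamma_t(Y/S,C_m)=\lim_l\lim_mR\Gamma_t(Y/S,\tau_{\le l}C_m)=0.
\]
For the last assertion, recall that nonzero quotients of $p$-pairs are $p$-pairs.
\end{proof}

For a model $\bar Y$ of $Y$, let $E_{\bar Y}$ be the sheaf on $\bar Y_{\et}$ associated with $V\mapsto E(V\times_{\bar Y}Y)$, and put
\[
 \Phi(\bar Y,E)=\lim_mR\Gamma(\bar Y_{\et},\tau_{\le m}E_{\bar Y}).
\]

\begin{lemma}\label{models}
In the situation of Lemma~\ref{cd}, let $E$ be a theory on~$Y$. Assume that $\pi_*E(B)=(\pi_*E(B^t))^{G_\xi}$ for all strong henselizations $(B,B^+)$ at special points~$\xi$. Then
\[
 \colim_{\bar Y}\Phi(\bar Y,E)\simeq R\Gamma_t(Y/A^+,E).
\]
\end{lemma}

\begin{proof}
The bounds in Lemma~\ref{cd} are uniform in $\bar Y$, so it suffices to treat each truncation $\tau_{\le m}$ separately. Restrict the maps $\tau_{\le m}E_{\bar Y}\to Rc_*\tau_{\le m}E_t$ to the closed fibers and pass to the colimit on $\fY$, as in Lemma~\ref{RZ}. On the homotopy groups of the stalks we obtain the isomorphisms $\pi_iE(B)\to(\pi_iE(B^t))^{G_\xi}$ for $i\le m$.
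\end{proof}

\section{Tate twists and $K$-theory}

In this section we define our coefficients and state the known results about them that we need.

\subsection{Syntomic complexes}
Let $\Z/p^n(r)$ be the syntomic complex of Bhatt and Lurie on the \'etale site, and set $\cS(r)(Y)=R\Gamma(Y_{\et},\Z/p^n(r))$.
\begin{enumerate}
\item[(S1)] On rings, $\cS(r)$ commutes with filtered colimits and is left Kan extended from smooth $\Z$-algebras. The classes $1$ and $c_1(\cO(1))$ identify $\cS(r)(\PP^1_R)$ with $\cS(r)(R)\oplus\cS(r-1)(R)[-2]$. For $r<0$, $\cS(r)$ lies in nonnegative degrees (\cite{BL}, \S8.4 and Theorem~9.1.1).
\item[(S2)] For $r\ge0$ and a henselian local ring $R$, the complex $\tau^{>r}\cS(r)(R)$ depends only on the residue field. This is \cite{AMMN}, Theorem~5.2 in residue characteristic~$p$, and classical otherwise.
\item[(S3)] $\Z/p^n(0)$ is the constant sheaf. Let $Y$ be regular and $r\ge0$. If $Y$ has characteristic~$p$, then $\Z/p^n(r)=W_n\Omega^r_{\log}[-r]$. If $Y$ is $p$-torsion free, the cone of $\cS(r)(Y)\to R\Gamma(Y[1/p]_{\et},\mu_{p^n}^{\otimes r})$ lies in degrees $\ge r$ (\cite{BM}, \S1 and Theorem~1.8).
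\end{enumerate}

For regular $Y$ we have $R\Gamma_t(Y/S,\cS(r))=\cS(r)(Y)$ by \cite{Hu1}, Lemma~8.3. The following is the adic form of the definition in \cite{Lu}.

\begin{definition}
For $r\ge0$ the \emph{tame Tate twist} on $\Spa(Y,S)_t$ is $\Z/p^n(r)_t=\tau^{\le r}\cS(r)_t$. For $r<0$ we set $\Z/p^n(r)_t=0$.
\end{definition}

\subsection{Motivic spectra}
An object $\EE$ of the stable motivic homotopy category over $\Z$ defines, by pullback, a homotopy invariant Nisnevich sheaf of spectra $Y\mapsto\EE(Y)$ on qcqs schemes. It commutes with filtered colimits of rings. We use the $K$-theory spectrum $\KGL$ and Spitzweck's motivic cohomology spectrum $M\Z$, and we put $M(r)=\Sigma^{0,r}M\Z/p^n$.

The letter $\Lambda$ denotes $\Z$, a field, or a discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field and uniformizer~$\varpi$.
\begin{enumerate}
\item[(M1)] On regular schemes $\KGL$ represents $K$-theory. For a closed immersion $i$ of regular schemes with open complement $j$, there is Quillen's fiber sequence $i_*K\to K\to j_*K$. It is compatible with Tor-independent pullback (see \cite{CD}, \S13).
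\item[(M2)] On smooth $\Lambda$-schemes, $M(r)$ is the Nisnevich truncation $\tau^{\le r}\cS(r)$. If $i\colon Z\to Y$ is a closed immersion of codimension~$c$, with $Y$ smooth over $\Lambda$ and $Z$ smooth over $\Lambda$ or $\Lambda/\varpi$, there is a natural fiber sequence $i_*M(r-c)[-2c]\to M(r)\to j_*M(r)$. For smooth pairs it is compatible with the Gysin sequence for $\mu_{p^n}^{\otimes r}$ on $Y[1/p]$. (See \cite{Sp},~\S\S7--9, \cite{Ge}, Theorem~1.2, and \cite{BM}; these rest on \cite{GL} and \cite{Vo}. A systematic account is in \cite{BEM}.)
\item[(M3)] $\KGL$ and $M\Z$ are oriented ring spectra. Their modules $\EE$ satisfy the projective bundle formula, and $q^!\EE\simeq\Sigma^{2m,m}\EE$ for $q$ smooth of relative dimension~$m$ (\cite{CD}, \S2.4, \cite{Sp}). Moreover, $\Sigma^{2,1}\KGL\simeq\KGL$.
\item[(M4)] The slice filtration $f_r\KGL$ has graded pieces $\Sigma^{2r,r}M\Z$. On smooth $\Z$-schemes, $f_0\KGL$ and $\KGL$ define the same sheaf, and for $r\geq0$ the Nisnevich stalks of $f_r\KGL$ are $r$-connective (\cite{Ba}, \cite{BEM}). For $a\ge2$ there is an Adams operation $\psi^a$ on $\KGL[1/a]$, which acts by $a^r$ on the $r$-th slice (\cite{Ri}, \cite{BEM}).
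\end{enumerate}

We call $(Y,E)$ \emph{admissible} if $Y$ is regular and finite dimensional and one of the following holds: $E=K/p^n$; or $E$ is a shift of some $M(r)$ and $Y$ is covered by spectra of ind-smooth algebras over one ring~$\Lambda$. In the second case $M(r)_t\simeq\Z/p^n(r)_t$ by (M2). Admissible theories satisfy the hypothesis of Lemma~\ref{models}. For $K$-theory this follows from the transfer, and for $M(r)$ from (M2) and the Hochschild-Serre spectral sequence.

\subsection{Kan extensions}
For a functor $F$ from smooth $\Z$-algebras to spectra, let $LF$ be its left Kan extension to all rings. A \emph{henselian resolution} of a henselian local ring $R$ is a simplicial resolution $R_\bullet\to R$ by henselian local rings that are ind-smooth over~$\Z$. Such resolutions are built from henselizations of polynomial rings. If $R$ is an algebra over $\Z[T_1,\dots,T_s]$, the $R_i$ can be chosen ind-smooth over that ring.

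Every henselian resolution computes the Kan extension, that is, $LF(R)=|F(R_\bullet)|$. Indeed, it suffices to check this for the functor of points of a smooth affine scheme~$Y$, and $Y(R_\bullet)\to Y(R)$ is a trivial Kan fibration by Hensel's lemma (compare \cite{EHKSY}, Appendix~A). The next lemma is known; see \cite{BEM} and \cite{Bo}.

\begin{lemma}\label{kan}
For a regular ring $R$ we have $L\KGL(R)\simeq K(R)$. For a henselian local ring $R$ and $r\geq0$, the spectrum $Lf_r\KGL(R)$ is $r$-connective and $LM(r)(R)\simeq\tau^{\le r}\cS(r)(R)$. In particular, $(LM(r))_t\simeq\Z/p^n(r)_t$ on every regular scheme.
\end{lemma}

\begin{proof}
Connective $K$-theory is left Kan extended from smooth algebras by a theorem of Bhatt and Lurie (\cite{EHKSY}, Appendix~A). The connectivity follows from (M4) applied to a henselian resolution. Finally, by (M2), $M(r)(R_\bullet)$ is the fiber of $\cS(r)(R_\bullet)\to\tau^{>r}\cS(r)(R_\bullet)$. The first term realizes to $\cS(r)(R)$ by (S1), and the second is constant by (S2).
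\end{proof}

\section{The projective line}\label{line}

By the reduced cohomology of $\PP^1$ we mean the direct summand given by the fiber of the restriction to~$\infty$. The reduced part of $\cS(r)(\PP^1_A)$ is $\cS(r-1)(A)[-2]$. Analogues of the following lemma in the cdh topology are studied in \cite{BEM}.

\begin{lemma}\label{P1twist}
Let $r\ge0$. The natural map to syntomic cohomology identifies the reduced part of each of the following complexes with $(\tau^{\le r-1}\cS(r-1)(A))[-2]$:
\begin{enumerate}
\item[(i)] $R\Gamma_t(\PP^1_A/A^+,\Z/p^n(r)_t)$, for a $p$-pair $(A,A^+)$ with $A$ regular;
\item[(ii)] $M(r)(\PP^1_A)$, for $A$ henselian local and ind-smooth over $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both complexes are the cohomology of $\tau^{\le r}\cS(r)$, formed in the tame and in the Nisnevich topology, respectively. So the map to syntomic cohomology is bijective in degrees $\le r$. In degree $r+1$ it is injective, and its image consists of the classes that vanish locally. Every reduced class is a multiple of $c_1(\cO(1))$ and therefore vanishes Zariski locally.

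It remains to see that there is no cohomology above degree $r+1$. In (i) this is Lemma~\ref{cd}~(iii). In (ii) the reduced part is $M(r-1)(A)[-2]$, and we apply (M2).
\end{proof}

\begin{proposition}\label{P1}
Let $(A,A^+)$ be a $p$-pair and $(\Spec A,E)$ admissible. Then the map $E(\PP^1_A)\to R\Gamma_t(\PP^1_A/A^+,E)$ is an equivalence.
\end{proposition}

\begin{proof}
For $E=M(r)$ this is Lemma~\ref{P1twist}. For $K$-theory choose a henselian resolution $R_\bullet\to A$. Gluing over the two standard charts, we obtain maps
\[
 \theta(\EE)\colon|\EE(\PP^1_{R_\bullet})|\longrightarrow R\Gamma_t(\PP^1_A/A^+,L\EE),
\]
natural in the $p$-power torsion motivic spectrum~$\EE$. By Lemma~\ref{kan} and the projective bundle formula, $\theta(f_0\KGL/p^n)$ is the map in question.

The map $\theta(M(r))$ is an equivalence. On the summand coming from the base this is Lemma~\ref{kan}. On the reduced part it follows from Lemma~\ref{P1twist}, applied to $A$ and to the $R_i$, and from Lemma~\ref{kan} in weight $r-1$.

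By (M4), the cofiber of $\theta(f_r\KGL/p^n)$ is thus independent of $r\ge0$. For $r\ge1$ the source of this map is $(Lf_r\KGL(A)\oplus Lf_{r-1}\KGL(A))/p^n$, which is $(r-1)$-connective. The target is $(r-1)$-connective by Lemma~\ref{cd}~(iii). Hence the cofiber is zero.
\end{proof}

A \emph{tower} over $Y$ is a finite composition of projectivizations of vector bundles of rank two.

\begin{corollary}\label{tower}
Let $(Y,E)$ be admissible, with $Y$ separated over a $p$-henselian scheme~$S$. For every tower $q\colon P\to Y$ we have $R\Gamma_t(Y/S,q_*E)\simeq R\Gamma_t(P/S,E)$.
\end{corollary}

\begin{proof}
For a single $\PP^1$-bundle combine Proposition~\ref{P1} with Lemma~\ref{basechange}. In this case $q_*E$ is a sum of two admissible theories by (M3), so the general case follows by induction.
\end{proof}

\section{The complement of a normal crossing divisor}\label{complement}

In this section and the next we fix a $p$-pair $(A,A^+)$ with $A$ regular of dimension~$d$. We also fix $s\ge1$ elements $t_1,\dots,t_s$ that are part of a regular system of parameters of~$A$. Put
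\[
 t=t_1\cdots t_s,\qquad U=\Spec A[1/t],\qquad A_I=A/(t_i\mid i\in I)\quad\text{for } I\subseteq\{1,\dots,s\}.
\]
We say that these data are of \emph{smooth type} if, for some $\Lambda$, the assignment $T_i\mapsto t_i$ makes $A$ an ind-smooth algebra over $\Lambda[T_1,\dots,T_s]$ or over $\Lambda[T_1,\dots,T_s]/(T_1-\varpi)$.

This always holds if $A$ contains a field. Indeed, by Popescu's theorem $A$ is then a filtered colimit, along local maps, of local rings of smooth schemes over its prime field. Lifts of the $t_i$ to these rings are again part of a regular system of parameters.

\begin{lemma}\label{cofinal}
For every model of $U$ over $A^+$ there are a tower $P\to\Spec\Z$ and a section $\sigma\colon U\to P_U$ such that the schematic closure $\bar U$ of $\sigma(U)$ in $P_{A^+}$ dominates the given model.
\end{lemma}

\begin{proof}
Since $tA\subseteq A^+$, we have $U=\Spec A^+[1/t]$. A model is therefore a proper $A^+$-scheme that is an isomorphism over the quasi-compact open subscheme~$U$. By \cite{St}, Tag 081T it is dominated by the blowup of an ideal $(t^N,g_1,\dots,g_m)$. This blowup is the closure of the section $\ell=[g_1:\dots:g_m:t^N]$ of $\PP^m_U$.

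Let $F_i\subseteq\cO^{m+1}$ be spanned by the first $i$ basis vectors. Let $P$ classify the flags of subbundles $V_1\subseteq\dots\subseteq V_m\subseteq\cO^{m+1}$ such that $V_i$ has rank~$i$ and contains $F_{i-1}$. Choosing $V_m,V_{m-1},\dots,V_1$ in this order shows that $P$ is a tower. The line $V_1$ defines a morphism $P\to\PP^m$. As the last coordinate of $\ell$ is a unit, $V_i=\ell+F_{i-1}$ defines a lift $\sigma$ of~$\ell$.
\end{proof}

\begin{theorem}\label{core}
Let $E=K/p^n$, or let $E=M(r)$ and assume that the data are of smooth type. Then
\[
 \rho\colon E(U)\longrightarrow R\Gamma_t(U/A^+,E)
\]
is an equivalence.
\end{theorem}

\begin{proof}
Take $P$, $\sigma$ and $\bar U$ as in Lemma~\ref{cofinal}, and factor $\rho$ as
\[
 E(U)\xrightarrow{\ \alpha\ }\Phi(\bar U,E)\xrightarrow{\ \beta\ }R\Gamma_t(U/A^+,E).
\]
We will construct $\lambda\colon\Phi(\bar U,E)\to E(U)$ with $\lambda\alpha\simeq\mathrm{id}$ and $\rho\lambda\simeq\beta$. By Lemmas~\ref{models} and~\ref{cofinal}, the homotopy groups of the target of $\rho$ are the filtered colimits of those of the $\Phi(\bar U,E)$. So the first identity shows that $\rho$ is injective on homotopy groups, and the second that it is surjective.

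Let $q\colon P_U\to U$ be the projection, of relative dimension~$m$, and let $j\colon P_U\to P_A$ be the inclusion. Put $E'=\Sigma^{2m,m}E$, which is $K/p^n$ or $M(r+m)[2m]$. By (M3) we have $E'\simeq q^!E$ on $P_U$, and hence $\sigma^!E'\simeq E$. The counits for the proper morphisms $\sigma$ and $q$ give maps of theories
\[
 \gamma\colon\sigma_*E\to E'\ \text{ on }P_U,\qquad \tr\colon q_*E'\to E\ \text{ on }U,\qquad \tr\circ q_*\gamma\simeq\mathrm{id}.
\]

We claim that the natural map
\begin{equation}\label{ambient}
 E'(P_U)\longrightarrow R\Gamma_t(P_A/A^+,j_*E')
\end{equation}
is an equivalence. By (M1) or (M2) and induction on~$s$, the theory $j_*E'$ is a finite extension of shifts of theories $i_*E_I$. Here $i\colon P_{A_I}\to P_A$ is the closed immersion, and $E_I$ is $K/p^n$ or $M(r+m-|I|)$, respectively. Since $(\Spec A_I,E_I)$ is admissible, Lemma~\ref{basechange} and Corollary~\ref{tower} give
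\[
 R\Gamma_t(P_A/A^+,i_*E_I)\simeq R\Gamma_t(P_{A_I}/A^+,E_I)\simeq R\Gamma_t(A_I/A^+,E_I(P\times-))= E_I(P_{A_I}).
\]
This proves the claim.

Now $P_{A^+}$ is a model of $P_A$. The \'etale sheaf $(j_*\sigma_*E)_{P_{A^+}}$ is the direct image of $E_{\bar U}$ under the closed immersion $\bar U\to P_{A^+}$: both have stalk $E(\cO^{\sh}_{\bar U,y}[1/t])$ at $y\in\bar U$, and stalk zero elsewhere. Thus $\Phi(\bar U,E)\simeq\Phi(P_{A^+},j_*\sigma_*E)$, and $\gamma$ induces a map
\[
 \delta\colon\Phi(\bar U,E)\longrightarrow\Phi(P_{A^+},j_*E')\longrightarrow R\Gamma_t(P_A/A^+,j_*E').
\]
Furthermore, the map $R\Gamma_t(U/A^+,q_*F)\to R\Gamma_t(P_U/A^+,F)$ is an equivalence for $F=\sigma_*E$ by Lemma~\ref{basechange}, and for $F=E'$ by Corollary~\ref{tower}. Naturality with respect to $\gamma$ yields a commutative diagram
\[
\begin{tikzcd}[column sep=small]
 E(U)\ar[r,"\alpha"]\ar[d,"q_*\gamma"'] & \Phi(\bar U,E)\ar[r,"\beta"]\ar[d,"\delta"] & R\Gamma_t(U/A^+,E)\ar[d,"q_*\gamma"]\\
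 E'(P_U)\ar[r,"\sim"]\ar[d,"\tr"'] & R\Gamma_t(P_A/A^+,j_*E')\ar[r] & R\Gamma_t(U/A^+,q_*E')\ar[d,"\tr"]\\
 E(U)\ar[rr,"\rho"] && R\Gamma_t(U/A^+,E).
\end{tikzcd}
\]
Both outer columns compose to the identity. We take for $\lambda$ the composition of $\delta$, the inverse of \eqref{ambient}, and $\tr$.
\end{proof}

\begin{corollary}\label{smoothtype}
If the data are of smooth type, then $H^i_t(U/A^+,\Z/p^n(r)_t)=0$ for all $i>r$.
\end{corollary}

\begin{proof}
By (M2), $M(r)(U)$ is a finite extension of the complexes $M(r-|I|)(A_I)[-|I|]$. These lie in degrees $\le r$ because $A_I$ is henselian local.
\end{proof}

\section{From $K$-theory to Tate twists}\label{weights}

We now draw consequences from the $K$-theoretic case of Theorem~\ref{core}, in which the regular ring $A$ is arbitrary. In weight zero we use that a cohomology class of top degree lifts to stable cohomotopy.

\begin{proposition}\label{weightzero}
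For every finite abelian $p$-group $N$ we have $R\Gamma_t(U/A^+,N)=N$.
\end{proposition}

\begin{proof}
In degree zero this holds because $U$ is connected. By d\'evissage we may assume $N=\Z/p$. Suppose that $H^e_t(U/A^+,\Z/p)\ne0$ for some $e\ge1$. By Lemma~\ref{cd} we can take $e$ maximal. Then no finite abelian $p$-group has cohomology above degree~$e$.

The Moore spectrum $\mathbb S/p$ is connective, its homotopy groups are finite $p$-groups, and $\pi_0=\Z/p$. The descent spectral sequence converges by Lemma~\ref{cd}, and it shows that
\[
 \pi_{-e}R\Gamma_t(U/A^+,\mathbb S/p)\longrightarrow H^e_t(U/A^+,\Z/p)
\]
is surjective. The unit $\mathbb S/p\to K/p$ induces an equivalence on $\tau_{\le0}$ of the associated tame sheaves, since $K_0$ of a local ring is~$\Z$. So this surjection factors through $\pi_{-e}R\Gamma_t(U/A^+,K/p)$. By Theorem~\ref{core} that group is $\pi_{-e}(K(U)/p)$, which vanishes as $U$ is regular. This is a contradiction.
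\end{proof}

\begin{proposition}\label{bounded}
Let $a\ge2$ be prime to~$p$. For all $i>r\geq0$, the group $H^i_t(U/A^+,\Z/p^n(r)_t)$ is killed by
\[
 \prod_{l=1}^{d-1}(a^l-1)^2.
\]
In particular, it vanishes if $d<p$.
\end{proposition}

\begin{proof}
Choose a henselian resolution $R_\bullet\to A$ that is ind-smooth over $\Z[T_1,\dots,T_s]$, where $T_i\mapsto t_i$. Put $T=T_1\cdots T_s$ and $R_{\bullet,I}=R_\bullet/(T_i\mid i\in I)$. The $T_i$ form a regular sequence in all these rings and in~$A$. Hence $R_{\bullet,I}\to A_I$ is again a henselian resolution. For a $p$-power torsion motivic spectrum $\EE$ we set $\Psi(\EE)=|\EE(R_\bullet[1/T])|$ and define $\Delta(\EE)$ as the cofiber of the composition
\[
 \Psi(\EE)\longrightarrow L\EE(A[1/t])\longrightarrow R\Gamma_t(U/A^+,L\EE).
\]
Both are exact functors of~$\EE$.

For any Zariski sheaf, the cohomology of the complement of $V(T)$ is the total cofiber of the cube formed by the cohomologies with supports in the $V(T_i\mid i\in I)$. By homotopy purity, $\Psi(\EE)$ therefore has a finite filtration with graded pieces
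\begin{equation}\label{pieces}
 L(\Sigma^{-2|I|,-|I|}\EE)(A_I)\,[\,|I|\,].
\end{equation}

First we consider $K$-theory. By (M1), $K(R_\bullet[1/T])$ and $K(U)$ are, compatibly, the total cofibers of the cubes of pushforward maps between the $K(R_{\bullet,I})$ and between the $K(A_I)$. Lemma~\ref{kan} gives $\Psi(\KGL/p^n)\simeq K(U)/p^n$. So $\Delta(f_0\KGL/p^n)=0$ by Theorem~\ref{core}. Moreover, $\Delta(f_r\KGL/p^n)$ is $(r-d)$-connective for $r\ge s$, by \eqref{pieces} and Lemmas~\ref{kan} and~\ref{cd}. The slice filtration thus gives a spectral sequence converging strongly to zero. Its initial terms are $H^{i,r}=H^i(\Delta(M(r)))$ for $r\ge0$, and its differentials have the form
\[
 d_l\colon (i,r)\longmapsto(i+2l+1,r+l),\qquad l\ge1.
\]

Next we show that $H^{i,r}=0$ unless $-1\le i-r\le d-1$. For $\EE=M(r)$ the pieces \eqref{pieces} are $(\tau^{\le r'}\cS(r')(A_I))[-|I|]$ with $r'=r-|I|$. Hence $\Psi(M(r))$ lies in degrees $\le r$, and
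\begin{equation}\label{above}
 H^{i,r}=H^i_t(U/A^+,\Z/p^n(r)_t)\qquad\text{for } i>r.
\end{equation}
The upper bound now follows from Lemma~\ref{cd}~(ii).

For the lower bound, let $C_1$ and $C_2$ be the cones of the maps from $\Psi(M(r))$ and from $R\Gamma_t(U/A^+,\Z/p^n(r)_t)$ to $R\Gamma(U[1/p]_{\et},\mu_{p^n}^{\otimes r})$. By (S3), $C_2$ lies in degrees $\ge r-1$. The first map respects the filtrations by supports. By (M2) and Gabber's purity theorem \cite{Fu} on $\Spec A[1/p]$, its graded pieces are the natural maps
\[
 \tau^{\le r'}\cS(r')(A_I)\longrightarrow R\Gamma(A_I[1/p]_{\et},\mu_{p^n}^{\otimes r'}),
\]
shifted by $[-|I|]$. The cone of the displayed map lies in degrees $\ge r'-1$. For $r'\ge0$ this is (S3), whether $A_I$ has characteristic $0$ or~$p$, and for $r'<0$ it is clear. So $C_1$ lies in degrees $\ge r-1$. The same then holds for $\Delta(M(r))$, which is the fiber of $C_1\to C_2$.

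Since $d_l$ raises $i-r$ by $l+1$, it vanishes for $l\ge d$. The operation $\psi^a$ acts on the spectral sequence, by $a^r$ in weight~$r$. Hence the image of $d_l$ is killed by $a^l-1$. Each term of the $l$-th page is an iterated extension of the corresponding term of the next page and two such images. As the abutment is zero, the stated product kills $H^{i,r}$, and we conclude by \eqref{above}. If $d<p$, we take for $a$ a primitive root modulo~$p$.
\end{proof}

\section{Semistable schemes}\label{semistable}

In this section $\Lambda$ is a discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field. For $1\le a\le b\le m$ put
\[
 X_a=\Spec\Lambda[x_1,\dots,x_m]/(x_1\cdots x_a-\varpi),\qquad D_a=V(x_1\cdots x_b).
\]
A pair $(X,D)$ of a $\Lambda$-scheme and a divisor is \emph{semistable} if, Zariski locally, it is the pullback of some $(X_a,D_a)$ along an \'etale morphism. It is \emph{smooth} if the same holds with $\A^m_\Lambda$ and a union of coordinate hyperplanes in place of $(X_a,D_a)$.

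Fix $r\ge0$. Let us call $(X,D)$ \emph{pure at} $x\in X$ if
\[
 H^i_t((X\setminus D)_A/A^+,\Z/p^n(r)_t)=0\qquad\text{for } i>r
\]
for every $p$-pair $(A,A^+)$ with a local ind-\'etale homomorphism $\cO_{X,x}\to A$. This property is preserved by \'etale pullback, and it holds trivially if $x\notin D$.

\begin{proposition}\label{sst}
Smooth pairs and semistable pairs are pure at every point.
\end{proposition}

\begin{proof}
Smooth pairs and $(X_1,D_1)$ are covered by Corollary~\ref{smoothtype}. We fix $b$ and $m$ and use induction on~$a$, by means of the blowups familiar from the study of semistable schemes in \cite{Ay}, \S3.3.

Assume that $a<b$ and that $(X_a,D_a)$ is pure. Let $\tilde X\to X_a$ be the blowup of $(x_a,x_{a+1})$, and let $\tilde D$ be the reduced preimage of $D_a$. The blowup is an isomorphism over $U=X_a\setminus D_a$, and its fibers have dimension at most one. The chart $x_{a+1}=x_ax'_{a+1}$ is a copy of $(X_a,D_a)$. The chart $x_a=x'_ax_{a+1}$ is a copy of $(X_{a+1},D_{a+1})$. In the latter consider
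\[
 Z=V(x_1,\dots,x_{a-1},x'_a,x_{a+1}).
\]
Then $Z\to X_a$ is a closed immersion, so $Z$ is closed in $\tilde X$. At a point of this chart outside~$Z$, one of the $a+1$ factors of $\varpi$ is a unit and can be absorbed into another factor. Thus $(\tilde X,\tilde D)$ is locally isomorphic to $(X_a,D_a)$ away from $Z$, and it is pure there.

Let $z\in Z$, and let $(A,A^+)$ be a $p$-pair over $\cO_{\tilde X,z}$. The point $z$ and its image $x\in X_a$ have the same residue field. So there is a $p$-pair $(A_0,A_0^+)$ over $\cO_{X_a,x}$ with the same valued residue field as $(A,A^+)$. Put $Y=\tilde X_{A_0}$, with open immersion $j\colon U_{A_0}\to Y$ and closed immersion $\iota\colon Z_{A_0}\to Y$. Consider $\cG=Rj_*\Z/p^n(r)_t$ on $\Spa(Y,A_0^+)_t$.

By \eqref{stalk}, the map $\tau^{>r}\cG\to\iota_*\iota^*\tau^{>r}\cG$ is an isomorphism at all special points. Moreover, $\Spa(Z_{A_0},A_0^+)$ is the spectrum of a $p$-pair, and the tame henselization of $\Spa(Y,A_0^+)$ at its closed point is $(A,A^+)$. Corollary~\ref{conservative} gives
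\[
 R\Gamma_t(Y/A_0^+,\tau^{>r}\cG)\simeq\tau^{>r}R\Gamma_t(U_A/A^+,\Z/p^n(r)_t).
\]
For $i>r$ we obtain an exact sequence
\[
 H^i_t(U_{A_0}/A_0^+,\Z/p^n(r)_t)\to H^i_t(U_A/A^+,\Z/p^n(r)_t)\to H^{i+1}_t(Y/A_0^+,\tau^{\le r}\cG).
\]
The first group vanishes by induction and the last by Lemma~\ref{cd}~(iii).
\end{proof}

\section{Purity and homotopy invariance}

Throughout this section $S$ is a $p$-henselian scheme.

\begin{corollary}[Purity]\label{purity}
Let $\bar X$ be regular and proper over~$S$, and let $j\colon X\to\bar X$ be the complement of a strict normal crossing divisor~$D$. For $r\ge0$ there are natural homomorphisms
\[
 H^i\big(\bar X_{\et},\tau^{\le r}Rj_*\Z/p^n(r)\big)\longrightarrow H^i_t\big(X/S,\Z/p^n(r)_t\big).
\]
They are isomorphisms for $r=0$. They are isomorphisms for all $r$ if every point $x\in D$ of residue characteristic~$p$ satisfies one of the following conditions:
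\begin{enumerate}
\item[(i)] $(\bar X,D)$ is smooth or semistable near~$x$, in the sense of Section~\ref{semistable};
\item[(ii)] $\cO_{\bar X,x}$ has characteristic~$p$;
\item[(iii)] $\dim\cO_{\bar X,x}<p$.
\end{enumerate}
For any $\bar X$ of finite dimension, their kernels and cokernels are killed by a positive integer that depends only on $p$ and $\dim\bar X$.
\end{corollary}

\begin{proof}
We have $\Spa(X,S)=\Spa(X,\bar X)$. Let $c$ be the center map to $\bar X_{\et}$. By \cite{Hu1}, Lemma~8.3, $Rc_*\cS(r)_t=Rj_*\Z/p^n(r)$. Hence
\[
 \tau^{\le r}Rc_*\Z/p^n(r)_t=\tau^{\le r}Rj_*\Z/p^n(r),
\]
and this defines the homomorphisms. Their cone is the cohomology of $\tau^{>r}Rc_*\Z/p^n(r)_t$. By proper base change it may be computed on $V(p)\subseteq\bar X$.

At a point $x$ of $V(p)$ the stalk of this complex is $\tau^{>r}R\Gamma_t(X_A/A,\Z/p^n(r)_t)$, where $A=\cO^{\sh}_{\bar X,x}$. Note that $(A,A)$ is a $p$-pair. The stalk vanishes if $x\notin D$. In the stated cases it vanishes for $x\in D$ as well, by Proposition~\ref{weightzero}, Proposition~\ref{sst}, Corollary~\ref{smoothtype} and Proposition~\ref{bounded}, respectively. In general, the cohomology sheaves on $V(p)$ lie in at most $\dim\bar X$ degrees by Lemma~\ref{cd}, and Proposition~\ref{bounded} bounds their exponents.
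\end{proof}

In weight zero we may remove an arbitrary closed subset.

\begin{corollary}[Birational invariance]\label{birational}
Let $X$ be regular and separated over~$S$, and let $\cF$ be a locally constant sheaf of finite abelian $p$-groups on $\Spa(X,S)_t$. For every dense open or pro-open subscheme $U\subseteq X$ we have
\[
 H^i_t(X/S,\cF)\cong H^i_t(U/S,\cF).
\]
In particular, $H^i_t(X/S,\Z/p^n)\cong H^i(\bar X_{\et},\Z/p^n)$ for every regular compactification $\bar X$ of $X$ over~$S$.
\end{corollary}

\begin{proof}
Suppose first that $X$ is local of positive dimension and that $U$ is the complement of the closed point. By \eqref{stalk} and Corollary~\ref{conservative} we may replace $(X,S)$ by a $p$-pair $(A,A^+)$. Then $\cF$ is constant. Cover $U$ by the schemes $\Spec A[1/t_i]$ for a regular system of parameters. Proposition~\ref{weightzero} applies to all their intersections, and the assertion follows.

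In general we show by noetherian induction that the cohomology with supports in a nowhere dense closed subset $Z\subseteq X$ vanishes. Let $x$ be a generic point of~$Z$. By the induction hypothesis, this cohomology does not change if we replace $X$ by an open neighborhood of~$x$. In the limit we may replace $X$ by $\Spec\cO_{X,x}$, which is the case just treated. Pro-open subschemes follow by another passage to the limit. For the last assertion, apply Corollary~\ref{purity} with $D=\varnothing$.
\end{proof}

\begin{corollary}[Gysin sequences]\label{gysin}
Let $X$ be regular, finite dimensional and separated over~$S$. Let $Z\subseteq X$ be a regular closed subscheme of codimension~$c\geq1$ with complement~$U$.
\begin{enumerate}
\item[(i)] There is a natural fiber sequence
\[
 R\Gamma_t(Z/S,K/p^n)\longrightarrow R\Gamma_t(X/S,K/p^n)\longrightarrow R\Gamma_t(U/S,K/p^n).
\]
\item[(ii)] Assume that $X$ is smooth over $\Lambda$ and that $Z$ is smooth over $\Lambda$ or over $\Lambda/\varpi$. Then for all $i$ and $r$ there are natural isomorphisms
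\[
 H^{i-2c}_t(Z/S,\Z/p^n(r-c)_t)\cong H^i_Z(\Spa(X,S)_t,\Z/p^n(r)_t).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $E$ be $K/p^n$ or $M(r)$, respectively, and let $j\colon U\to X$ be the inclusion. We check the assumption of Lemma~\ref{basechange} for~$j$. It is trivial at points whose support lies outside~$Z$. At the other points, $Z_A$ is cut out by parameters $t_1,\dots,t_c$, which in case (ii) can be chosen of smooth type. Theorem~\ref{core} applies to all intersections of the $\Spec A[1/t_i]$. Zariski descent then gives $E(U_A)\simeq R\Gamma_t(U_A/A^+,E)$. Consequently
\begin{equation}\label{jstar}
 R\Gamma_t(X/S,j_*E)\simeq R\Gamma_t(U/S,E).
\end{equation}
Now apply $R\Gamma_t(X/S,-)$ to the fiber sequence in (M1) or (M2), and use Lemma~\ref{basechange} for $Z\to X$.
\end{proof}

\begin{remark}
If $Z$ lies in the special fiber, every point of $\Spa(Z,S)$ is special. The proof of (ii) then gives an isomorphism of complexes of sheaves
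\[
 W_n\Omega^{r-c}_{Z,\log}[-r-c]\cong Ri^!\Z/p^n(r)_t,
\]
where $i\colon Z\to X$ is the inclusion. For smooth $X$ and~$Z$, this is the adic form of the semi-purity theorem of \cite{Lu} with the truncation $\tau^{\le r+c}$ removed.
\end{remark}

\begin{corollary}[Homotopy invariance]\label{homotopy}
Let $X$ be regular, finite dimensional and separated over~$S$. The map
\[
 R\Gamma_t(X/S,E)\longrightarrow R\Gamma_t(\A^1_X/S,E)
\]
is an equivalence if $E=K/p^n$, if $E$ is a locally constant sheaf of finite abelian $p$-groups on $\Spa(X,S)_t$, or if $E=\Z/p^n(r)_t$ and $X$ is smooth over~$\Lambda$.
\end{corollary}

\begin{proof}
Consider $j\colon\A^1_X\to\PP^1_X$ and $q\colon\PP^1_X\to X$. For a locally constant sheaf, Corollary~\ref{birational} allows us to replace $\A^1_X$ by $\PP^1_X$. We conclude by \eqref{stalk}, Corollary~\ref{conservative} and Lemma~\ref{P1twist} with $r=0$.

Now let $E$ be $K/p^n$ or $M(r)$. The map $R\Gamma_t(X/S,q_*F)\to R\Gamma_t(\PP^1_X/S,F)$ is an equivalence for $F=E$ by Corollary~\ref{tower}, and for direct images from the section $\infty$ by Lemma~\ref{basechange}. By (M1) or (M2) it is therefore an equivalence for $F=j_*E$. Together with \eqref{jstar} this gives
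\[
 R\Gamma_t(\A^1_X/S,E)\simeq R\Gamma_t(X/S,q_*j_*E),
\]
and $q_*j_*E\simeq E$ because the presheaf $E$ is homotopy invariant.
\end{proof}

\end{document}
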